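\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\El}{El}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
}
\numberwithin{equation}{section}

\begin{document}

\title[What eventual conjugacy does not preserve]{What eventual conjugacy does not preserve: Sch\"utzenberger groups and sofic flow classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B10, 20E18, 20M05, 19B28}

\keywords{Subshift, eventual conjugacy, Sch\"utzenberger group, profinite group, sofic subshift, flow equivalence, group ring}

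\begin{abstract}
  The Sch\"utzenberger group of an irreducible subshift has been claimed to be an invariant of eventual conjugacy. We prove that it is one when it is finitely generated, and that in general it is not. There are infinite families of minimal subshifts whose $n$-th powers are conjugate for every $n\geq 2$, and whose Sch\"utzenberger groups have arbitrarily and independently prescribed sets of nonabelian finite simple quotients. We also construct arbitrarily large finite families of eventually conjugate mixing sofic subshifts, no two of which are flow equivalent. Hence Boyle's theorem that eventual conjugacy implies flow equivalence does not extend from finite type subshifts to sofic subshifts.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of a symbolic dynamical system is remembered by its large powers. The answers involve profinite groups and the $K$-theory of group rings. We first describe the questions informally, leaving most definitions for later. Background may be found in the book~\cite{LM} for symbolic dynamics, in~\cite{ACKP,RZ} for profinite monoids and groups, and in~\cite{Wei} for $K$-theory.

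Two subshifts $\Cl S$ and $\Cl T$ are \emph{eventually conjugate} if their higher powers $\Cl S^n$ and $\Cl T^n$ are conjugate for all large $n$. For subshifts of finite type this is Williams's shift equivalence~\cite{Wil}, which Kim and Roush showed to be strictly weaker than conjugacy~\cite{KR}. The other classical weakening of conjugacy is flow equivalence. Boyle proved that eventually conjugate subshifts of finite type are flow equivalent~\cite{Boy}. He gave a nonexpansive counterexample to the same implication for general systems, and pointed out that he had none among subshifts. The question is also raised, for irreducible subshifts, in the introduction of~\cite{Cos22}, and related questions appear in~\cite{SS}.

Semigroup theory offered evidence that the implication might hold widely. Costa and Steinberg showed that the Karoubi envelope of the syntactic semigroup of a sofic subshift, a fine invariant of flow equivalence, is preserved by eventual conjugacy~\cite{CS16}. For an arbitrary irreducible subshift $\Cl S$ one has the \emph{Sch\"utzenberger group} $G(\Cl S)$, a maximal subgroup of a free profinite monoid, introduced by Almeida~\cite{Alm}. It is invariant under conjugacy~\cite{Cos06} and under flow equivalence~\cite{CS21}. In his study of complete bifix decodings, Costa stated that it is invariant under eventual conjugacy too~\cite[Theorem~10.10]{Cos22}.\footnote{We always refer to the arXiv text of August 2022. We recall that the statement is absent from the journal version, but we have not checked this. We know of no earlier counterexample.} The argument has a gap (Remark~\ref{r:gap}).

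We show that this last statement fails in a strong way. Given any sequence $\Cl Q_1,\Cl Q_2,\ldots$ of sets of nonabelian finite simple groups, we construct minimal subshifts $\Cl S_1,\Cl S_2,\ldots$ whose $n$-th powers are all conjugate, for each $n\geq 2$, and such that the nonabelian simple quotients of $G(\Cl S_i)$ are exactly the members of $\Cl Q_i$ (Theorem~\ref{t:main}). On the other hand, the statement is true whenever the group is finitely generated (Theorem~\ref{t:fg}). This covers the primitive substitutive subshifts and the minimal dendric subshifts.

The Sch\"utzenberger group cannot separate nonperiodic irreducible sofic subshifts, since for them it is always free of rank $\aleph_0$~\cite{CS11}. In the last section we use a different obstruction, which lies in the group $SK_1(\ZZ G)$ of a finite abelian group $G$. It yields, for each $m$, a family of $m$ mixing sofic subshifts which are pairwise not flow equivalent, although their large powers coincide up to the names of the letters (Theorem~\ref{t:sofic}). These subshifts are of almost finite type, so Boyle's theorem fails very close to the class for which it was proved.

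Several ideas are borrowed. The minimal subshifts are built with marker words, in the usual manner of $S$-adic constructions, and their groups are computed with a theorem of Almeida and Costa~\cite{AC16}. Lemma~\ref{l:roots} is an application of the triangularity of Burnside's table of marks. Hiding a nilpotent matrix inside a positive matrix over $\ZZ G$ is a technique of Boyle and Schmieding~\cite{BSc}, who used it to obstruct conjugacy of group extensions. The passage between group extensions and sofic subshifts follows Boyle, Carlsen and Eilers~\cite{BCE}.

\section{Subshifts, their powers, and their Sch\"utzenberger groups}

Alphabets are finite, and homomorphisms between profinite groups are continuous.

\subsection{Subshifts}

A \emph{subshift} is a nonempty closed subset $\Cl S$ of $A^\ZZ$ with $\sigma(\Cl S)=\Cl S$, where $\sigma$ is the shift map. A \emph{conjugacy} is a homeomorphism intertwining the shift maps. The \emph{$n$-th higher power} $\Cl S^n$ is the system $(\Cl S,\sigma^n)$, viewed as a subshift over the alphabet $A^n$. A subshift is \emph{irreducible} if some forward orbit is dense, and \emph{minimal} if all orbits are dense. A \emph{flow equivalence} is a homeomorphism between mapping tori which sends orbits onto orbits and preserves their direction.

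Graphs are directed, and may have multiple edges. The \emph{edge shift} of a finite graph is the set of its bi-infinite paths. The labels of the bi-infinite paths in a finite labeled graph form a \emph{sofic} subshift.

\subsection{The Sch\"utzenberger group}

Let $\Cl S\subseteq A^\ZZ$ be irreducible. The closure of the set of blocks of $\Cl S$ in the free profinite monoid $\widehat{A^*}$ contains a least $\Cl J$-class $J(\Cl S)$, and this class is regular. Its maximal subgroups are all isomorphic to one profinite group, which is $G(\Cl S)$.

For minimal subshifts there is a description by graphs. Let $\Sigma(\Cl S)$ be the compact graph with vertex set $\Cl S$ and one edge from each $x$ to $\sigma(x)$. A \emph{finite quotient} of $\Sigma(\Cl S)$ is a continuous graph morphism onto a finite graph. An example is the morphism $p_n$ onto the Rauzy graph $\Sigma_{2n}(\Cl S)$, which sends the vertex $x$ to $x_{[-n,n-1]}$ and the edge leaving $x$ to $x_{[-n,n]}$. We write $\widehat\pi_1$ for the profinite completion of the fundamental group.

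\begin{Thm}[{\cite[Corollary 5.8]{AC16}}]\label{t:rauzy}
  If $\Cl S$ is minimal and $x\in\Cl S$, then
  \begin{equation*}
    G(\Cl S)\cong\varprojlim\widehat\pi_1(\Sigma_{2n}(\Cl S),p_n(x)).
  \end{equation*}
\end{Thm}

\begin{Cor}\label{c:towers}
  Let $\Cl S$ be minimal and let $x\in\Cl S$. Let $q_k\colon\Sigma(\Cl S)\to\Lambda_k$ be a sequence of finite quotients, each factoring through the next, which separates the vertices of $\Sigma(\Cl S)$. Then $G(\Cl S)\cong\varprojlim\widehat\pi_1(\Lambda_k,q_k(x))$.
\end{Cor}

\begin{proof}
  An edge of $\Sigma(\Cl S)$ is determined by its source, so the $q_k$ also separate edges. Let $p$ be a finite quotient. The sets $\{(y,z)\mid q_k(y)=q_k(z),\ p(y)\neq p(z)\}$ are compact, decreasing, and have empty intersection. Hence $p$ factors through some $q_k$. The same holds for the sequence $(p_n)$. The two inverse systems of pointed graphs are therefore interleaved, and give isomorphic limits.
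\end{proof}

\subsection{Higher powers}

Let $H$ be a maximal subgroup of $J(\Cl S)$. Word length modulo $n$ extends to a homomorphism $\widehat{A^*}\to\ZZ/n\ZZ$, and we denote by $H(n)$ its kernel in $H$. By~\cite[Proposition~6.2]{Cos22}, all maximal subgroups of the $\Cl J$-minimal classes in the closure of the set of blocks of $\Cl S^n$ are isomorphic to $H(n)$. By~\cite[Theorem~3.11]{Cos06}, those groups are conjugacy invariants, even if $\Cl S^n$ is not irreducible. This gives the following fact, discussed in~\cite[Section~10.1]{Cos22}.

\begin{Prop}\label{p:powers}
  Let $\Cl S_1,\Cl S_2$ be irreducible subshifts, and let $H_i$ be a maximal subgroup of $J(\Cl S_i)$. If $\Cl S_1^n$ and $\Cl S_2^n$ are conjugate, then $H_1(n)\cong H_2(n)$.
\end{Prop}

\begin{Rmk}\label{r:gap}
  In~\cite[Lemma~10.9]{Cos22}, the group $H$ is rebuilt from $H(m)$ and $H(n)$, for suitable coprime $m$ and $n$, through the map $(u,x)\mapsto ux$ on their semidirect product. The kernel is asserted to consist of all pairs of elements of $H(mn)$. In fact it consists only of the pairs $(u,u^{-1})$ with $u\in H(mn)$. Proposition~\ref{p:powers} does not depend on that lemma.
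\end{Rmk}

Our first main result shows that $H$ cannot be recovered from the isomorphism types of the groups $H(n)$ with $n\geq2$.

\begin{Thm}\label{t:main}
  For each $i\geq1$, let $\Cl Q_i$ be a set of isomorphism classes of nonabelian finite simple groups. There are minimal subshifts $\Cl S_1,\Cl S_2,\ldots$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item $\Cl S_i^n$ and $\Cl S_j^n$ are conjugate for all $i,j$ and all $n\geq2$;\label{i:conj}
  \item a nonabelian finite simple group is a quotient of $G(\Cl S_i)$ if and only if it belongs to $\Cl Q_i$.\label{i:quot}
  \end{enumerate}
\end{Thm}

In particular, infinitely many Sch\"utzenberger groups may occur in a single eventual conjugacy class. The proof is given in Section~\ref{s:proof}.

\section{Finitely generated Sch\"utzenberger groups}

Before building the examples, we show that their groups have to be large. For a finite group $Q$ and a finitely generated profinite group $G$, let $\nu_Q(G)$ be the number of open normal subgroups of $G$ with quotient isomorphic to $Q$. This number is finite.

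\begin{Lemma}\label{l:congruence}
  Let $N$ be an open normal subgroup of prime index $p$ in a finitely generated profinite group $G$. If $p$ divides neither $|Q|$ nor $|\Aut Q|$, then $\nu_Q(N)\equiv\nu_Q(G)\pmod p$.
\end{Lemma}

\begin{proof}
  The group $G/N$ acts by conjugation on the subgroups counted by $\nu_Q(N)$. It suffices to show that there are $\nu_Q(G)$ fixed points.

  Let $M$ be fixed, that is, normal in $G$. A Sylow $p$-subgroup of $G/M$ has order $p$ and centralizes $N/M\cong Q$. Hence $G/M\cong Q\times\ZZ/p\ZZ$. The preimage $M'$ in $G$ of the unique Sylow $p$-subgroup satisfies $G/M'\cong Q$ and $M'\cap N=M$.

  Conversely, suppose that $G/M'\cong Q$. Then $M'N=G$, because $p\nmid|Q|$. So $M=M'\cap N$ is a fixed point, and $M'/M$ is the Sylow $p$-subgroup of $G/M$. The two constructions are mutually inverse.
\end{proof}

\begin{Thm}\label{t:fg}
  Let $\Cl S_1,\Cl S_2$ be irreducible subshifts such that $\Cl S_1^p$ and $\Cl S_2^p$ are conjugate for infinitely many primes $p$. If $G(\Cl S_1)$ is finitely generated, then $G(\Cl S_1)\cong G(\Cl S_2)$.
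\end{Thm}

\begin{proof}
  In the notation of Proposition~\ref{p:powers}, we have $H_1(p)\cong H_2(p)$ for infinitely many primes $p$, and $H_i(p)$ is normal of index $1$ or $p$ in $H_i$. In particular $H_2$ is finitely generated. Fix a finite group $Q$. By Lemma~\ref{l:congruence}, the integers $\nu_Q(H_1)$ and $\nu_Q(H_2)$ are congruent modulo infinitely many primes, so they are equal. Finitely generated profinite groups with the same finite quotients are isomorphic~\cite[Section~3.2]{RZ}.
\end{proof}

The group is finitely generated for primitive substitutive subshifts~\cite{AC13} and for minimal dendric subshifts~\cite{AC16}. The consequences for substitutions drawn in the introduction of~\cite{Cos22} are therefore correct.

\section{Graded groups}

By a \emph{graded group} we mean a group $E$ with an onto homomorphism $\deg\colon E\to\ZZ$ whose kernel is finite. Embeddings of graded groups are required to preserve degrees. If $s$ has degree one, then some positive power of $s$ centralizes the kernel, and so is central. Hence the center of a graded group has finite index.

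The subshifts of Theorem~\ref{t:main} will be elements of degree one, all acting on the same space. The next lemma makes their powers conjugate while keeping the elements themselves apart.

\begin{Lemma}\label{l:roots}
  Let $s_1,\ldots,s_k$ be pairwise nonconjugate elements of degree one in a graded group $E$. There are a graded group $E'\supseteq E$ and an element $s_{k+1}\in E'$ of degree one such that, in $E'$:
  \begin{enumerate}[label=(\roman*)]
  \item $s_1,\ldots,s_{k+1}$ are pairwise nonconjugate;
  \item $s_1^n,\ldots,s_k^n$ are conjugate whenever $2\leq n\leq k+1$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For a suitable exponent, the powers of the $s_i$ are central and differ by elements of finite order. So there is a positive multiple $N$ of $(k+1)!$ such that all $s_i^N$ equal one central element $z$. In the finite group $\bar E=E/\langle z\rangle$, degrees are defined modulo $N$ and each $s_i$ has order $N$. The $s_i$ remain pairwise nonconjugate in $\bar E$, because $s_iz^m$ has degree one only for $m=0$.

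  Let $d$ and $e$ be divisors of $N$, and let $O_{i,d}$ be the $\bar E$-set $\bar E/\langle s_i^d\rangle$. Comparing degrees gives
  \begin{equation}\label{eq:marks}
    s_j^e\text{ fixes a point of }O_{i,d}
    \iff d\mid e\text{ and }s_j^e\text{ is conjugate to }s_i^e\text{ in }\bar E.
  \end{equation}
  For a finite $\bar E$-set $\Omega$, let $f(i,d)$ be the number of fixed points of $s_i^d$. We begin with a set $\Omega$ consisting of the regular orbit and of copies of the sets $O_{i,1}$. By~\eqref{eq:marks}, the numbers of copies can be chosen so that $f(1,1),\ldots,f(k,1)$ are distinct.

  We now treat the divisors $d>1$ of $N$ in increasing order. First replace $\Omega$ by $|\bar E|!$ disjoint copies of itself. Each $f(j,d)$ is then divisible by the number of fixed points of $s_i^d$ in $O_{i,d}$, for every $i$. Next, for each conjugacy class among $s_1^d,\ldots,s_k^d$, choose a representative $s_i^d$, and add copies of $O_{i,d}$ until $f(i,d)$ reaches $\max_jf(j,d)$. By~\eqref{eq:marks}, this affects neither the other classes nor the numbers $f(j,e)$ with $e<d$. At the end, the numbers $f(i,1)$ are still distinct, while $f(i,d)$ is independent of $i$ for every divisor $d>1$.

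  Let $E'=\Sym(\Omega)\times\ZZ$, graded by the second coordinate. The action on $\Omega$ and the degree define an embedding of $E$ in $E'$, since $\bar E$ acts faithfully. Let $s_{k+1}=(\mathrm{id},1)$. The permutations underlying $s_1,\ldots,s_{k+1}$ have distinct numbers of fixed points, which proves (i). If $2\leq n\leq k+1$, $m\geq1$ and $i\leq k$, then $s_i^{nm}$ has $f(i,\gcd(nm,N))$ fixed points, and this number does not depend on $i$. So the permutations underlying $s_1^n,\ldots,s_k^n$ have the same cycle type, which proves (ii).
\end{proof}

The following Frattini argument will remove unwanted simple quotients.

\begin{Lemma}\label{l:frattini}
  Let $\tau\colon\Phi\to W$ be an onto homomorphism, with $\Phi$ finitely generated. Let $\Cl P$ be a finite set of pairs $(V,Q)$, where $V$ has finite index in $W$ and $Q$ is a nonabelian finite simple group which is not a quotient of $V$. Then $\Phi$ has a subgroup $H$ of finite index such that $\tau(H)=W$ and
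  \begin{equation*}
    \psi(H\cap\tau^{-1}(V))\neq Q
  \end{equation*}
  for every $(V,Q)\in\Cl P$ and every homomorphism $\psi\colon\tau^{-1}(V)\to Q$.
\end{Lemma}

\begin{proof}
  The groups $\tau^{-1}(V)$ are finitely generated, so there are only finitely many such $\psi$. Let $N$ be a normal subgroup of finite index in $\Phi$ contained in all their kernels. Put $L=\ker\tau$, and let $H$ be minimal among the subgroups which contain $N$ and satisfy $HL=\Phi$. By minimality, $(H\cap L)N/N$ lies in every maximal subgroup of the finite group $H/N$. It is therefore nilpotent.

  Suppose that $\psi(H\cap\tau^{-1}(V))=Q$. Then $\psi(H\cap L)$ is a nilpotent normal subgroup of $Q$, so it is trivial. Hence $Q$ is a quotient of $(H\cap\tau^{-1}(V))/(H\cap L)\cong V$, a contradiction.
\end{proof}

Let $FG(B)$ denote the free group on $B$. A \emph{marking} of a graded group $W$ is an onto homomorphism $\tau\colon FG(B)\to W$, where $B$ is an alphabet with at least two letters, such that every letter is sent to an element of positive degree. For $s$ of degree one and any $\ell\geq1$, the set
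\begin{equation}\label{eq:generators}
  \{gs^\ell\mid\deg g=0\}\cup\{s^{\ell+1}\}
\end{equation}
generates $W$. So $W$ has markings over a fixed alphabet in which the degrees of all letters are as large as we wish.

Say that a family of words $u_1,\ldots,u_m\in B^+$ is \emph{recognizable} if every element of $B^\ZZ$ can be cut in at most one way into consecutive blocks $u_j$, the indices $j$ being part of the data.

\begin{Lemma}\label{l:words}
  Let $\tau\colon FG(B)\to W$ be a marking, and let $H\leq FG(B)$ have finite index and satisfy $\tau(H)=W$. Let $v\in B^*$ and $m\geq1$. There is an integer $D$ with the following property. For all $w_1,\ldots,w_m\in W$ of degree at least $D$, there is a recognizable family $u_1,\ldots,u_m\in H\cap vB^*v$ with $\tau(u_j)=w_j$ for every $j$.
\end{Lemma}

\begin{proof}
  Let $N\subseteq H$ be normal of finite index in $FG(B)$. The image of $FG(B)$ in $W\times FG(B)/N$ is a graded group marked by $B$, and every $w_j$ lifts to the image of an element of $H$. Replacing $W$ by this group, we may assume that $H=FG(B)$.

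  Take distinct letters $a,b\in B$, and $n\geq1$ such that $z=\tau(b^n)$ is central. The group $W/\langle z\rangle$ is finite, so each of its elements is represented by a word of $B^*$ of length less than some constant $C$. It follows that each element of $W$ of large enough degree is the image of a word $yb^{nr}$, with $y\in B^*$, $|y|<C$ and $r\geq0$. Such a word has no factor $a^C$.

  Put $M=C+2|v|$. If $D$ is large enough, we can thus choose words $y_j$ with no factor $a^C$ such that
  \begin{equation*}
    u_j=v\,b\,a^{M+j}\,b\,y_j\,v
  \end{equation*}
  satisfies $\tau(u_j)=w_j$. In a concatenation of these words, the displayed runs $a^{M+j}$ are the only maximal runs of $a$ of length greater than $M$. Each of them determines the index and the position of its block.
\end{proof}

\section{Subshifts defined by Cayley graphs}\label{s:cayley}

Let $\rho\colon FG(B)\to E$ be a marking. The Cayley graph $\Gamma(\rho)$ has vertex set $E$ and, for $g\in E$ and $b\in B$, an edge $(g,b)$ labeled $b$ from $g$ to $g\rho(b)$. Subdivide each edge labeled $b$ into $\deg\rho(b)$ edges, and call the resulting graph $\Delta(\rho)$. The degree extends to a \emph{height} function on the vertices of $\Delta(\rho)$, which increases by one along every edge. There are finitely many vertices and edges at each height, and $E$ acts freely on $\Delta(\rho)$ by left translation.

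Let $X(\rho)$ be the compact space of paths $(x_n)_{n\in\ZZ}$ in $\Delta(\rho)$ such that the edge $x_n$ starts at height $n$. The group $E$ acts on $X(\rho)$ by $(gx)_n=gx_{n-\deg g}$.

\begin{Rmk}\label{r:edge-shift}
  Let $s\in E$ have degree one. The graph $\langle s\rangle\backslash\Delta(\rho)$ is a subdivision of the Schreier graph of the subgroup $\rho^{-1}(\langle s\rangle)$, which has finite index in $FG(B)$. So it is finite and strongly connected, and its fundamental group at the vertex $\langle s\rangle$ is $\rho^{-1}(\langle s\rangle)$. Each of its vertices has exactly one lift at height zero. Hence the projection of $X(\rho)$ onto its edge shift is a homeomorphism, which carries the action of $s^{-1}$ to the shift map.
\end{Rmk}

We now compare two such spaces. Let $E\subseteq E'$ be graded groups, with markings $\rho$ and $\rho'$ over $B$ and $B'$. Choose a set $R$ of representatives of degree zero for the cosets $E\backslash E'$, with $1\in R$. Define $r\colon E'\to E$ by $r(gt)=g$, for $g\in E$ and $t\in R$. Suppose that for each $(t,b)\in R\times B'$ we are given a word $\theta(t,b)\in B^+$ such that
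\begin{equation}\label{eq:compatible}
  \rho(\theta(t,b))=r(t\rho'(b)).
\end{equation}
Send the vertex $gt$ of $\Gamma(\rho')$ to $g$, and the edge $(gt,b)$ to the path of $\Gamma(\rho)$ which starts at $g$ and has label $\theta(t,b)$. By~\eqref{eq:compatible}, this defines an $E$-equivariant graph morphism $\Delta(\rho')\to\Delta(\rho)$ which preserves heights and sends $1$ to $1$. It induces a continuous $E$-equivariant map
\begin{equation*}
  \Theta\colon X(\rho')\to X(\rho).
\end{equation*}
On the fundamental groups of the quotients by $E$, it induces a homomorphism
\begin{equation*}
  \theta_*\colon\rho'^{-1}(E)\to FG(B).
\end{equation*}
Explicitly, $\theta_*(w)$ is the product of the elements $\theta(t,b)^{\pm1}$ along the path from $1$ labeled $w$. For $s\in E$ of degree one, the homomorphism induced on the fundamental groups of the quotients by $\langle s\rangle$ is the restriction of $\theta_*$.

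\begin{Lemma}\label{l:embedding}
  Suppose that the words $\theta(t,b)$ form a recognizable family contained in $vB^*v$. Then $\Theta$ is injective. Moreover, for $x\in X(\rho')$, the vertex of $x$ at height zero determines the part of $\Theta(x)$ between heights $-|v|$ and $|v|$.
\end{Lemma}

\begin{proof}
  The label of $\Theta(x)$ has only one decomposition into blocks $\theta(t,b)$. A block $\theta(t,b)$ starting at the vertex $g$ comes from the edge $(gt,b)$. So $\Theta(x)$ determines $x$.

  The vertex of $x$ at height zero is either a vertex of $\Gamma(\rho')$ or an interior point of a well determined edge of $\Gamma(\rho')$. In $\Theta(x)$, the image of that vertex or edge is preceded and followed by paths labeled $v$. A path in a Cayley graph is determined by its label and either endpoint, and every letter has degree at least one.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

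Let $Q_1,Q_2,\ldots$ list the nonabelian finite simple groups, one from each isomorphism class.

\subsection{The groups}

Start from $E_1=\ZZ$, with its generator $s_1$ of degree one, and apply Lemma~\ref{l:roots} repeatedly. We obtain graded groups $E_1\subseteq E_2\subseteq\cdots$ and elements $s_i\in E_i$ of degree one, such that $s_1,\ldots,s_k$ are pairwise nonconjugate in $E_k$. In the union $E=\bigcup_k E_k$, the elements $s_i^n$ and $s_j^n$ are conjugate for all $i,j$ and all $n\geq2$.

The group $E_k$ acts on the finite set
\begin{equation*}
  I_k=\{(i,j,g\langle s_i\rangle)\mid i,j\leq k,\ Q_j\in\Cl Q_i,\ g\in E_k\}
\end{equation*}
by left translation in the last coordinate. Let $K_k$ be the direct product which has one factor $Q_j$ for each element $(i,j,g\langle s_i\rangle)$ of $I_k$. Let
\begin{equation*}
  W_k=K_k\rtimes E_k,
\end{equation*}
where $E_k$ permutes the coordinates. We grade $W_k$ through $E_k$. Since $I_k$ is an $E_k$-invariant subset of $I_{k+1}$, forgetting the other coordinates gives a homomorphism
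\begin{equation*}
  \pi_k\colon K_{k+1}\rtimes E_k\to W_k
\end{equation*}
which is the identity on $E_k$.

\begin{Lemma}\label{l:no-quotient}
  If $i\leq k$ and $Q_j\notin\Cl Q_i$, then $Q_j$ is not a quotient of $K_k\rtimes\langle s_i\rangle$.
\end{Lemma}

\begin{proof}
  Suppose it is. As $Q_j$ is simple and not cyclic, $K_k$ maps onto $Q_j$. The kernel in $K_k$ is then the product of all the simple factors but one. The remaining factor is isomorphic to $Q_j$, and its index $(i',j,g\langle s_{i'}\rangle)$ is fixed by $s_i$. So $g^{-1}s_ig\in\langle s_{i'}\rangle$, and comparing degrees gives $g^{-1}s_ig=s_{i'}$. Hence $i'=i$, and $Q_j\in\Cl Q_i$ by the definition of $I_k$. This is a contradiction.
\end{proof}

\subsection{The markings}

We define markings $\tau_k\colon FG(B_k)\to W_k$ recursively. We denote by $\rho_k$ the induced marking of $E_k$, and for $i\leq k$ we put
\begin{equation*}
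  \Phi_{k,i}=\rho_k^{-1}(\langle s_i\rangle)=\tau_k^{-1}(K_k\rtimes\langle s_i\rangle).
\end{equation*}

Let $\tau_1$ be any marking, and suppose that $\tau_k$ has been chosen. By Lemmas~\ref{l:frattini} and~\ref{l:no-quotient}, there is a subgroup $H_k$ of finite index in $FG(B_k)$ such that $\tau_k(H_k)=W_k$ and
\begin{equation}\label{eq:kill}
  \psi(H_k\cap\Phi_{k,i})\neq Q_j
\end{equation}
whenever $i,j\leq k$, $Q_j\notin\Cl Q_i$, and $\psi\colon\Phi_{k,i}\to Q_j$ is a homomorphism.

Choose a word $v_k\in B_k^*$ of length at least $k$ such that, for each $i\leq k$, every path labeled $v_k$ in $\langle s_i\rangle\backslash\Gamma(\rho_k)$ uses all the edges of that graph. Such a word exists because these graphs are finite and strongly connected: we treat the possible starting vertices one at a time, extending the word each time.

Let $R_k\ni1$ be a set of representatives of degree zero for $E_k\backslash E_{k+1}$. It also represents the right cosets of $K_{k+1}\rtimes E_k$ in $W_{k+1}$. Let $B_{k+1}$ be an alphabet with the size of the generating set~\eqref{eq:generators} of $W_{k+1}$. Let $D$ be given by Lemma~\ref{l:words} for $\tau_k$, $H_k$, $v_k$ and $m=|R_k|\,|B_{k+1}|$. We choose $\tau_{k+1}$ so that all letters of $B_{k+1}$ have degree at least $D$.

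For $(t,b)\in R_k\times B_{k+1}$, write
\begin{equation*}
  t\,\tau_{k+1}(b)=c(t,b)\,t',\qquad\text{with }c(t,b)\in K_{k+1}\rtimes E_k\text{ and }t'\in R_k.
\end{equation*}
Then $\deg c(t,b)\geq D$. So there is a recognizable family of words
\begin{equation}\label{eq:theta}
  \theta_k(t,b)\in H_k\cap v_kB_k^*v_k
  \qquad\text{such that}\qquad
  \tau_k(\theta_k(t,b))=\pi_k(c(t,b)).
\end{equation}
Projecting to $E_k$, we see that these words satisfy~\eqref{eq:compatible}. They define maps $\Theta_k$ and $\theta_{k*}$ as in Section~\ref{s:cayley}. For $w\in\rho_{k+1}^{-1}(E_k)$, the element $\tau_{k+1}(w)$ is the product of the $c(t,b)^{\pm1}$ along the path from $1$ labeled $w$. Therefore~\eqref{eq:theta} gives
\begin{equation}\label{eq:induced}
  \theta_{k*}(w)\in H_k
  \qquad\text{and}\qquad
  \tau_k(\theta_{k*}(w))=\pi_k(\tau_{k+1}(w)).
\end{equation}

\subsection{The subshifts}

Let $X$ be the inverse limit of the spaces $X(\rho_k)$ under the maps $\Theta_k$. It is compact and nonempty. Each element of $E$ acts on all but finitely many terms, compatibly with the connecting maps, so $E$ acts on $X$ by homeomorphisms. The maps $\Theta_k$ are injective by Lemma~\ref{l:embedding}. Hence $X$ embeds $E_i$-equivariantly in $X(\rho_i)$, and Remark~\ref{r:edge-shift} identifies $(X,s_i^{-1})$ with a subshift. We call it $\Cl S_i$.

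\begin{Prop}\label{p:limit}
  The subshift $\Cl S_i$ is minimal, and $G(\Cl S_i)\cong\varprojlim_{k\geq i}\widehat{\Phi}_{k,i}$, where the connecting maps between the profinite completions are induced by the $\theta_{k*}$.
\end{Prop}

\begin{proof}
  For $k\geq i$, let $\Lambda_k=\langle s_i\rangle\backslash\Delta(\rho_k)$. A point of $X$ determines a bi-infinite path in $\Lambda_k$. Taking the vertex and the edge of that path at time zero defines a continuous graph morphism $q_k\colon\Sigma(\Cl S_i)\to\Lambda_k$, which factors through $q_{k+1}$.

  By Lemma~\ref{l:embedding}, the vertex $q_{k+1}(x)$ determines the component of $x$ in $X(\rho_k)$ between heights $-k$ and $k$. It therefore determines the same part of the components in $X(\rho_l)$ for $l\leq k$. So the $q_k$ separate the points of $X$, and by compactness their fibers form a basis of the topology.

  The path in $\Lambda_k$ determined by any point of $X$ has a subpath labeled $v_k$, and so it uses every edge of $\Lambda_k$. Hence $q_k$ is onto, and every orbit meets each of its fibers. This proves minimality.

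  By compactness, some point of $X$ has all its components passing through the vertex $1$. We apply Corollary~\ref{c:towers} at this point. The fundamental groups and the connecting maps were identified in Section~\ref{s:cayley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $n\geq2$. An element $g\in E$ with $gs_i^ng^{-1}=s_j^n$ acts on $X$ as a conjugacy from $\Cl S_i^n$ to $\Cl S_j^n$. This proves~\ref{i:conj}.

  Suppose that $Q_j\in\Cl Q_i$, and let $k\geq i,j$. The index $(i,j,\langle s_i\rangle)\in I_k$ is fixed by $s_i$. So the projection of $K_k$ onto that coordinate extends to a homomorphism $\chi_k\colon K_k\rtimes\langle s_i\rangle\to Q_j$ with $\chi_k(s_i)=1$. We have $\chi_k\circ\pi_k=\chi_{k+1}$. By~\eqref{eq:induced}, the onto homomorphisms $\chi_k\circ\tau_k\colon\Phi_{k,i}\to Q_j$ are compatible with the connecting maps. By Proposition~\ref{p:limit}, they define a homomorphism $G(\Cl S_i)\to Q_j$. Each of its fibers is an inverse limit of nonempty compact sets, so it is onto.

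  Suppose now that $Q_j\notin\Cl Q_i$, and let $\varphi\colon G(\Cl S_i)\to Q_j$ be a homomorphism. A homomorphism from an inverse limit of profinite groups to a finite group factors through one of the terms~\cite[Lemma~1.1.16]{RZ}. So $\varphi$ factors through some $\psi\colon\widehat\Phi_{k,i}\to Q_j$ with $k\geq i,j$. Using~\eqref{eq:induced}, we get
  \begin{equation*}
    \varphi(G(\Cl S_i))\subseteq\psi(\theta_{k*}(\Phi_{k+1,i}))\subseteq\psi(H_k\cap\Phi_{k,i}).
  \end{equation*}
  By~\eqref{eq:kill}, $\varphi$ is not onto. This proves~\ref{i:quot}.
\end{proof}

\section{Eventually conjugate sofic subshifts need not be flow equivalent}

We turn to our second main result. An irreducible sofic subshift is of \emph{almost finite type} when its right Fischer cover is also left closing.

\begin{Thm}\label{t:sofic}
  For every $m\geq2$ there are mixing sofic subshifts $\Cl T_1,\ldots,\Cl T_m$, of almost finite type, such that:
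  \begin{enumerate}[label=(\roman*)]
  \item for all large $n$, the subshifts $\Cl T_1^n,\ldots,\Cl T_m^n$ are equal up to renaming letters;
  \item no two of $\Cl T_1,\ldots,\Cl T_m$ are flow equivalent.
  \end{enumerate}
\end{Thm}

\subsection{Unipotent matrices over group rings}

For a commutative ring $R$, let $\GL(R)$, $\SL(R)$ and $\El(R)$ be the stable general, special and elementary linear groups. Then $K_1(R)=\GL(R)/\El(R)$ and $SK_1(R)=\SL(R)/\El(R)$. We write these groups additively, and $[U]$ is the class of $U$. For an ideal $\mathfrak a$, the group $\El(R,\mathfrak a)$ is generated by the $\El(R)$-conjugates of the elementary matrices $e_{ij}(a)$ with $a\in\mathfrak a$. The equality $SK_1(R,\mathfrak a)=0$ means that $\El(R,\mathfrak a)$ contains every matrix of $\SL(R)$ congruent to $I$ modulo $\mathfrak a$. We use four known facts.
\begin{enumerate}[label=(K\arabic*)]
\item If $R$ is finite, then $SK_1(R)=0$. If $\mathfrak a$ is nilpotent, then $SK_1(R,\mathfrak a)=0$ \cite[Sections III.1 and III.2]{Wei}.\label{k:nil}
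\item If $R$ is the ring of integers of a number field and $\mathfrak a$ is a product of distinct maximal ideals, then $SK_1(R,\mathfrak a)=0$. This is a special case of the formula of Bass, Milnor and Serre~\cite[Theorem~3.6 and Corollary~4.3]{BMS}.\label{k:bms}
\item If $Y\in\GL(R[t])$ and $Y(0)=I$, then $[Y]=[I-tN]$ in $K_1(R[t])$ for some nilpotent matrix $N$ over $R$. This is Higman's trick~\cite[Section~III.3]{Wei}.\label{k:higman}
\item If $G=(\ZZ/3\ZZ)^r$, then $SK_1(\ZZ G)$ is an elementary abelian $3$-group of rank $\frac{3^r-1}{2}-\binom{r+2}{3}$ \cite{ADOS}.\label{k:ados}
\end{enumerate}

The next lemma may be known to specialists in $K$-theory. We include a proof.

\begin{Lemma}\label{l:unipotent}
  Let $G$ be a nontrivial finite abelian group. Every element of $SK_1(\ZZ G)$ equals $[I-N]$ for some nilpotent matrix $N$ over $\ZZ G$.
\end{Lemma}

\begin{proof}
  Let $R=\ZZ G$, and let $M$ be its integral closure in $\mathbb QG$, which is a finite product of rings of cyclotomic integers. The ideal $\mathfrak a=|G|M$ of $M$ is contained in $R$. Let $\mathfrak r$ be its radical in $M$.

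  Since $R/\mathfrak a$ is finite and elementary matrices lift, \ref{k:nil} shows that the given class contains a matrix $U\equiv I\pmod{\mathfrak a}$. By~\ref{k:bms}, applied to each factor of $M$, the matrix $U$ is a product of $\El(M)$-conjugates of matrices $e_{ij}(a)$ with $a\in\mathfrak r$. Replace each $e_{ij}(a)$ by $e_{ij}(at)$. We obtain $Z\in\SL(M[t])$ with
  \begin{equation*}
    Z\equiv I\pmod{\mathfrak r[t]},\qquad Z(0)=I,\qquad Z(1)=U.
  \end{equation*}

  The reduction $\bar Z$ of $Z$ modulo $\mathfrak a[t]$ equals $I$ both at $t=0$ and at $t=1$. So $\bar Z$ is congruent to $I$ modulo the nilpotent ideal $\mathfrak n=t(1-t)(\mathfrak r/\mathfrak a)[t]$. By~\ref{k:nil}, it belongs to $\El((M/\mathfrak a)[t],\mathfrak n)$. Hence it lifts to a matrix $V\in\El(M[t],t(1-t)\mathfrak r[t])$, and $V(0)=V(1)=I$.

  The matrix $Y=ZV^{-1}$ has determinant one and is congruent to $I$ modulo $\mathfrak a[t]$. So $Y\in\SL(R[t])$, with $Y(0)=I$ and $Y(1)=U$. Apply~\ref{k:higman} and evaluate at $t=1$.
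\end{proof}

\begin{Prop}\label{p:matrices}
  For every $m\geq2$ there are a nontrivial finite abelian group $G$ and square matrices $A_1,\ldots,A_m$ over $\ZZ G$, of the same size, with the following properties. Here $u=\sum_{g\in G}g$, and $J$ is the matrix with all entries equal to one.
  \begin{enumerate}[label=(\alph*)]
  \item In every entry of $A_i$, every $g\in G$ has a positive coefficient.\label{m:positive}
  \item For all large $n$, the matrices $A_i^n$ and $(A_i+uJ)^n$ do not depend on $i$.\label{m:powers}
  \item Each $I-A_i$ is invertible, and $[I-\alpha(A_i)]\neq[I-A_j]$ in $K_1(\ZZ G)$ whenever $i\neq j$ and $\alpha\in\Aut G$.\label{m:classes}
  \end{enumerate}
\end{Prop}

\begin{proof}
  Let $G=(\ZZ/3\ZZ)^r$. Since $|\Aut G|\leq3^{r^2}$, it follows from~\ref{k:ados} that for large $r$ there are $\kappa_1,\ldots,\kappa_m\in SK_1(\ZZ G)$ lying in distinct orbits of $\Aut G$. By Lemma~\ref{l:unipotent}, we have $\kappa_i=[I-N_i]$ with $N_i$ nilpotent. After padding with zeros, all $N_i$ have the same size $d$.

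  Write $\mathbf 1$ for a column of ones, and consider the integer matrices
  \begin{equation*}
    P=\begin{pmatrix}I_d\\-\mathbf 1^{\mathsf T}\\0\end{pmatrix},
    \qquad
    P'=\begin{pmatrix}I_d&0&-\mathbf 1\end{pmatrix},
  \end{equation*}
  of sizes $(d+2)\times d$ and $d\times(d+2)$. Let $L_i=PN_iP'\oplus(0)$, a matrix of size $d+3$. Since $P'P=I_d$, the matrix $L_i$ is nilpotent. The standard identity $[I-YZ]=[I-ZY]$ gives $[I-L_i]=\kappa_i$. Moreover, the rows and the columns of $PN_iP'$ sum to zero.

  Put $q=|G|$. For a positive integer $h$, let $k=(d+2)h$ and
  \begin{equation*}
    C=\begin{pmatrix}qh\,\mathbf 1\mathbf 1^{\mathsf T}&(q^2k-2)\mathbf 1\\ h\,\mathbf 1^{\mathsf T}&qk\end{pmatrix},
  \end{equation*}
  with diagonal blocks of sizes $d+2$ and $1$. As $C$ is constant on blocks,
  \begin{equation}\label{eq:orthogonal}
    CL_i=L_iC=JL_i=L_iJ=0.
  \end{equation}
  The nonzero eigenvalues of $C$ are those of $\left(\begin{smallmatrix}qk&q^2k-2\\k&qk\end{smallmatrix}\right)$, which has trace $2qk$ and determinant $2k$. So $\det(I-qC)=1-2q^2k+2q^2k=1$. Every character of $G$ sends $u$ to $q$ or to $0$, and therefore $\det(I-uC)=1$ in $\ZZ G$.

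  Let $A_i=uC+L_i$. Property~\ref{m:positive} holds when $h$ is large. By~\eqref{eq:orthogonal}, we have $A_i^n=(uC)^n$ and $(A_i+uJ)^n=(uC+uJ)^n$ as soon as $L_i^n=0$, which gives~\ref{m:powers}. Also $I-A_i=(I-uC)(I-L_i)$ is invertible. Since automorphisms of $G$ fix $u$, we get
  \begin{equation*}
    [I-\alpha(A_i)]=[I-uC]+\alpha(\kappa_i),
  \end{equation*}
  and~\ref{m:classes} follows from the choice of the $\kappa_i$.
\end{proof}

For $m=2$ one may take $G=(\ZZ/3\ZZ)^3$, with $\kappa_1=0$ and $\kappa_2\neq0$.

\subsection{Proof of Theorem~\ref{t:sofic}}

A square matrix $A$ over $\ZZ G$ with nonnegative coefficients defines a graph $\Gamma_A$ whose edges have weights in $G$. The number of edges of weight $g$ from $a$ to $b$ is the coefficient of $g$ in $A(a,b)$. The covering graph $\widetilde\Gamma_A$ has vertices $(a,f)$, with $f\in G$. An edge of weight $g$ from $a$ to $b$ lifts to an edge from $(a,f)$ to $(b,fg)$, for each $f$. Denote the two edge shifts by $Y_A$ and $\widetilde Y_A$. The group $G$ acts freely on $\widetilde Y_A$, with quotient $Y_A$. We need two known results.
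\begin{enumerate}[label=(F\arabic*)]
\item Every flow equivalence between irreducible sofic subshifts lifts to a flow equivalence between the edge shifts of their right Fischer covers~\cite{BCE}; see also~\cite{FO}.\label{f:lift}
\item Let $A$ and $B$ be such that $\widetilde\Gamma_A$ and $\widetilde\Gamma_B$ are strongly connected. If there is a $G$-equivariant flow equivalence from $\widetilde Y_A$ to $\widetilde Y_B$, then, after adding identity blocks, $U(I-A)V=I-B$ for some $U,V\in\El(\ZZ G)$ \cite{BSu}.\label{f:invariant}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:sofic}]
  Take $G$ and $A_1,\ldots,A_m$ from Proposition~\ref{p:matrices}. Label each edge of $\widetilde\Gamma_{A_i}$ by the edge of $\Gamma_{A_i}$ below it. For each ordered pair of vertices of $\widetilde\Gamma_{A_i}$, add an \emph{extra} edge from the first to the second, with a label used nowhere else. Let $\Cl T_i$ be the sofic subshift presented by this labeled graph.

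  The graph is strongly connected and has loops, so $\Cl T_i$ is mixing. The labeling is right and left resolving, and the extra edges show that distinct vertices have distinct follower sets. Hence the graph is the right Fischer cover of $\Cl T_i$ \cite[Section~3.3]{LM}, and $\Cl T_i$ is of almost finite type. A path which uses an extra edge is determined by its label.

  The subshift $\Cl T_i^n$ is presented by the graph whose edges are the paths of length $n$, with their labels. The paths without extra edges form the graph $\widetilde\Gamma_{A_i^n}$, labeled by the edges of $\Gamma_{A_i^n}$. Every other path has a label of its own. The number of these other paths from $(a,f)$ to $(b,fg)$ is the coefficient of $g$ in the $(a,b)$ entry of $(A_i+uJ)^n-A_i^n$. By~\ref{m:powers}, for large $n$ this labeled graph is independent of $i$ up to renaming labels. This proves (i).

  Suppose that $\Cl T_i$ and $\Cl T_j$ are flow equivalent, and lift the equivalence by~\ref{f:lift}. The points of $\Cl T_i$ with more than one preimage in the cover are exactly those of $Y_{A_i}$, and their preimages form $\widetilde Y_{A_i}$. The same holds for $j$. So the lift restricts to a flow equivalence $\varphi$ from $\widetilde Y_{A_i}$ to $\widetilde Y_{A_j}$ which sends $G$-orbits onto $G$-orbits.

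  For $g\in G$ and $y$ in the mapping torus of $\widetilde Y_{A_i}$, define $\alpha(g,y)\in G$ by $\varphi(gy)=\alpha(g,y)\varphi(y)$. The function $\alpha(g,\cdot)$ is locally constant. The mapping torus is connected, since $\widetilde\Gamma_{A_i}$ is strongly connected by~\ref{m:positive}. Hence $\alpha$ does not depend on $y$, and it is an automorphism of $G$. After renaming each vertex $(a,f)$ as $(a,\alpha(f))$, the map $\varphi$ becomes a $G$-equivariant flow equivalence from $\widetilde Y_{\alpha(A_i)}$ to $\widetilde Y_{A_j}$. By~\ref{f:invariant}, we have $[I-\alpha(A_i)]=[I-A_j]$. So $i=j$ by~\ref{m:classes}, which proves (ii).
\end{proof}

\begin{Rmk}
  For large $n$, the common power $A_i^n=A_j^n$ implements a shift equivalence of lag $2n$ over $\ZZ_+G$ between $A_i$ and $A_j$. So the equivariant analog of Boyle's theorem also fails, already for free actions of $(\ZZ/3\ZZ)^3$ on mixing subshifts of finite type. For cases in which it holds, see~\cite[Section~8]{Epp}.
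\end{Rmk}

\begin{thebibliography}{ADOS87}

\bibitem[AC13]{AC13}
J.~Almeida and A.~Costa, \emph{Presentations of Sch\"utzenberger groups of minimal subshifts}, Israel J. Math. \textbf{196} (2013).

\bibitem[AC16]{AC16}
J.~Almeida and A.~Costa, \emph{A geometric interpretation of the Sch\"utzenberger group of a minimal subshift}, Ark. Mat. \textbf{54} (2016); arXiv:1507.06885.

\bibitem[ACKP20]{ACKP}
J.~Almeida, A.~Costa, R.~Kyriakoglou, and D.~Perrin, \emph{Profinite semigroups and symbolic dynamics}, Lecture Notes in Math., vol. 2274, Springer, 2020.

\bibitem[ADOS87]{ADOS}
R.~C. Alperin, R.~K. Dennis, R.~Oliver, and M.~R. Stein, \emph{$SK_1$ of finite abelian groups, II}, Invent. Math. \textbf{87} (1987).

\bibitem[Alm05]{Alm}
J.~Almeida, \emph{Profinite semigroups and applications}, Structural theory of automata, semigroups, and universal algebra, Springer, 2005.

\bibitem[BCE18]{BCE}
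M.~Boyle, T.~M. Carlsen, and S.~Eilers, \emph{Flow equivalence of sofic shifts}, Israel J. Math. \textbf{225} (2018); arXiv:1511.03481.

\bibitem[BMS67]{BMS}
H.~Bass, J.~Milnor, and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ ($n\geq3$) and $Sp_{2n}$ ($n\geq2$)}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem[Boy24]{Boy}
M.~Boyle, \emph{Shift equivalence implies flow equivalence for shifts of finite type}, arXiv:2411.14629.

\bibitem[BS05]{BSu}
M.~Boyle and M.~C. Sullivan, \emph{Equivariant flow equivalence for shifts of finite type, by matrix equivalence over group rings}, Proc. London Math. Soc. \textbf{91} (2005).

\bibitem[BS17]{BSc}
M.~Boyle and S.~Schmieding, \emph{Finite group extensions of shifts of finite type: $K$-theory, Parry and Liv\v sic}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1503.02050.

\bibitem[Cos06]{Cos06}
A.~Costa, \emph{Conjugacy invariants of subshifts: an approach from profinite semigroup theory}, Internat. J. Algebra Comput. \textbf{16} (2006).

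\bibitem[Cos22]{Cos22}
A.~Costa, \emph{A profinite approach to complete bifix decodings of recurrent languages}, arXiv:2208.11768, August 2022.

\bibitem[CS11]{CS11}
A.~Costa and B.~Steinberg, \emph{Profinite groups associated to sofic shifts are free}, Proc. London Math. Soc. \textbf{102} (2011).

\bibitem[CS16]{CS16}
A.~Costa and B.~Steinberg, \emph{A categorical invariant of flow equivalence of shifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1304.3487.

\bibitem[CS21]{CS21}
A.~Costa and B.~Steinberg, \emph{The Karoubi envelope of the mirage of a subshift}, Comm. Algebra \textbf{49} (2021).

\bibitem[Epp23]{Epp}
J.~Epperlein, \emph{Eventual conjugacy of free inert $G$-SFTs}, arXiv:2309.08512.

\bibitem[FO87]{FO}
M.~Fujiwara and M.~Osikawa, \emph{Sofic systems and flow equivalence}, Math. Rep. Kyushu Univ. \textbf{16} (1987).

\bibitem[KR99]{KR}
K.~H. Kim and F.~W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. \textbf{149} (1999).

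\bibitem[LM95]{LM}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem[RZ10]{RZ}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second ed., Springer, 2010.

\bibitem[SS25]{SS}
S.~Schmieding and C.-L. Simon, \emph{Isogenies of minimal Cantor systems: from Sturmian to Denjoy and interval exchanges}, arXiv:2503.02168.

\bibitem[Wei13]{Wei}
C.~A. Weibel, \emph{The $K$-book: an introduction to algebraic $K$-theory}, Amer. Math. Soc., 2013.

\bibitem[Wil73]{Wil}
R.~F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. \textbf{98} (1973); errata, \textbf{99} (1974).

\end{thebibliography}

\end{document}
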